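\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\rd}{\mathbb R^d}
\newcommand{\la}{\mathcal L_a}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\Ou}{\mathcal O}
\allowdisplaybreaks

\title[Sharp results for the heat equation with inverse square potential]{Sharp weighted estimates, well-posedness and uniqueness for the Hardy--H\'enon heat equation with an inverse square potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

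\begin{document}
\subjclass[2020]{35K05, 35K58, 35K67, 35A02, 46E30}
\keywords{Inverse square potential, dissipative estimate, Hardy--H\'enon equation, unconditional uniqueness, non-uniqueness}

\begin{abstract}
We determine, up to constants and at every time, the norm of the heat semigroup of $-\Delta+a|x|^{-2}$ between weighted rearrangement invariant spaces, for all weights that are comparable to constants on dyadic annuli. For power weights this gives the full list of Lorentz space estimates, endpoints included. It extends and corrects a theorem of Bhimani, Haque and Ikeda.

We then give necessary and sufficient conditions for
\[\partial_tu-\Delta u+a|x|^{-2}u=|x|^\gamma F_\alpha(u)\]
to be locally well-posed in the weighted space $L^q_s$, $1\le q<\infty$. Within that range we also characterize unconditional uniqueness, apart from one pair $(q,s)$ in dimension two. In particular, for $d\ge3$ and $1+\frac2d<\alpha<\frac d{d-2}$, the equation $\partial_tu=\Delta u+u^\alpha$ has infinitely many nonnegative solutions in $C([0,T];L^{d(\alpha-1)/2})$ with zero initial data.
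\end{abstract}
\maketitle

\section{Introduction}
\subsection{Fixed-time bounds for the semigroup $e^{-t\la}$}
Let $d\ge2$ and $a\ge-(\frac{d-2}2)^2$, and let $\la$ be the Friedrichs extension of $-\Delta+a|x|^{-2}$ from $C_c^\infty(\rd\setminus\{0\})$. The linear problem
\[\partial_tu+\la u=0,\qquad u(0)=u_0,\]
is solved by the semigroup $S(t)=e^{-t\la}$, which has a positive kernel. Put
\[\sigma_\pm=\frac{d-2}2\pm\frac12\sqrt{(d-2)^2+4a},\qquad \sigma=\sigma_-,\]
so that $\sigma_++2=d-\sigma$ and $2\sigma\le d-2$. Write $\|f\|_{L^q_s}=\||x|^sf\|_{L^q}$ and $\tau_i=s_i+d/q_i$. The main theorem of Bhimani, Haque and Ikeda \cite[Theorem 1.1]{BHI} states that, for $1<q_1,q_2<\infty$, the operator $S(t)$ maps $L^{q_1}_{s_1}$ to $L^{q_2}_{s_2}$ with norm $O(t^{-(\tau_1-\tau_2)/2})$ exactly when
\begin{equation}\label{old}
\sigma<\tau_2\le\tau_1<d-\sigma,\qquad s_2\le s_1 .
\end{equation}
Our first goal is to replace this criterion by a formula for the operator norm that is valid for many more spaces and weights. Our second goal is to find the exact ranges of well-posedness and uniqueness for the associated nonlinear equation.

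Call a measurable $w:\rd\setminus\{0\}\to(0,\infty)$ a \emph{regular weight} with constant $K$ if $w(x)\le Kw(y)$ whenever $\frac12\le|x|/|y|\le2$. For a rearrangement invariant (r.i.) Banach function space $E$ on $\rd$, let $E(w)$ be the space with norm $\|wf\|_E$. Its associate space is $E(w)'=E'(1/w)$.

\begin{theorem}\label{T1}
Let $X=E_1(w_1)$ and $Y=E_2(w_2)$, where $E_1,E_2$ are r.i.\ Banach function spaces and $w_1,w_2$ are regular weights with constant $K$. For $t>0$ and $k\in\mathbb Z^d$ let $Q_k=\sqrt t\,(k+[-\frac12,\frac12)^d)$, and set
\[
\I(t)=t^{\sigma-\frac d2}\big\||x|^{-\sigma}1_{Q_0}\big\|_{X'}\big\||x|^{-\sigma}1_{Q_0}\big\|_{Y},\qquad
\Ou(t)=\sup_{c}\frac{\|\sum_{k\ne0}c_k1_{Q_k}\|_Y}{\|\sum_{k\ne0}c_k1_{Q_k}\|_X},
\]
where $c=(c_k)_{k\ne0}$ runs over the nonzero finitely supported sequences. Then
\[\|S(t)\|_{X\to Y}\sim\I(t)+\Ou(t)\qquad\text{for every }t>0 .\]
Both sides may be infinite, and the constants depend only on $d$, $a$ and $K$.
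\end{theorem}

For Lebesgue spaces $E_i=L^{q_i}$, the term $\Ou(t)$ is comparable to the norm of a diagonal operator from $\ell^{q_1}$ to $\ell^{q_2}$. Hence
\begin{equation}\label{leb}
\Ou(t)\sim\begin{cases}
t^{-\frac d2(\frac1{q_1}-\frac1{q_2})}\,\|w_2/w_1\|_{L^\infty(\rd\setminus Q_0)},&q_1\le q_2,\\[2pt]
\|w_2/w_1\|_{L^p(\rd\setminus Q_0)},&\frac1p:=\frac1{q_2}-\frac1{q_1}>0 .
\end{cases}
\end{equation}
Next let $L^{q,r}_s=L^{q,r}(|x|^s)$ be the power weighted Lorentz space. We always assume that $1<q<\infty$ and $1\le r\le\infty$, or that $q=r\in\{1,\infty\}$.

\begin{theorem}\label{T2}
The estimate
\begin{equation}\label{est}
\|S(t)f\|_{L^{q_2,r_2}_{s_2}}\le Ct^{-\frac{\tau_1-\tau_2}2}\|f\|_{L^{q_1,r_1}_{s_1}}
\end{equation}
holds for all $f$ and all $t>0$ if and only if
\[\sigma\le\tau_2\le\tau_1\le d-\sigma,\qquad s_2\le s_1,\]
and
\[r_2=\infty\ \text{ if }\tau_2=\sigma,\qquad r_1\le r_2\ \text{ if }\tau_1=\tau_2,\qquad r_1=1\ \text{ if }\tau_1=d-\sigma .\]
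\end{theorem}

\begin{remark} We compare these theorems with earlier work.
\begin{enumerate}
\item Take $r_i=q_i\in(1,\infty)$. Theorem \ref{T2} then gives \eqref{old}, except that the case $\tau_1=\tau_2$, $s_2<s_1$ must be removed from \cite[Theorem 1.1]{BHI}. This can also be seen directly. In that case $q_2<q_1$, and letting $t\to0$ in \eqref{est} would give $\|f\|_{L^{q_2}_{s_2}}\lesssim\|f\|_{L^{q_1}_{s_1}}$. This fails for $f=|x|^{-\tau_1}1_{\{1<|x|<R\}}$ as $R\to\infty$.
\item The case $a=0$.
\begin{itemize}
\item For $q_2>1$, Theorem \ref{T2} is due to Chikami, Ikeda, Taniguchi and Tayachi \cite[Proposition 3.1]{CITT}, who also allow $r_i<1$. For Herz spaces see \cite{Dr,HaI}.
\item Tsutsui \cite{Ts} gave sufficient conditions for two-weight Lebesgue estimates with $q_1\le q_2$ and Muckenhoupt weights, which need not be regular.
\end{itemize}
\item The case $a\ne0$.
\begin{itemize}
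\item Unweighted Lebesgue estimates are in \cite{IMSS}. Ioku, Ishige and Yanagida \cite{IIY} and Ishige and Tateishi \cite{IT} found the sharp bounds in unweighted Lorentz spaces, for more general radial potentials. The term $\I(t)$ is the weighted form of the bound in \cite{IT}. With weights it no longer controls the norm, and $\Ou(t)$ is needed.
\item To our knowledge, the weighted endpoint and Lorentz cases of Theorem \ref{T2} are new, apart from the special Lebesgue endpoints noted in \cite[Remark 1.1]{BHI}. We have not found Theorem \ref{T1} in the literature for any $a$.
\end{itemize}
\end{enumerate}
\end{remark}

\begin{remark}
The proof starts from the same kernel bounds as \cite{BHI}. In place of H\"older and Young inequalities, we discretize at scale $\sqrt t$, as in the theory of amalgam spaces. The semigroup then dominates one averaging operator and is dominated by a rapidly convergent sum of its shifts. No case distinction is needed and no endpoint is lost.
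\end{remark}

\subsection{The Hardy--H\'enon equation with potential}
Let $\gamma\in\R$ and $\alpha>1$. We study
\begin{equation}\label{eq}
\partial_tu+\la u=|x|^\gamma F_\alpha(u),\qquad u(0)=u_0\in L^q_s,\quad 1\le q<\infty,
\end{equation}
where $F_\alpha:\mathbb C\to\mathbb C$ satisfies
\begin{equation}\label{F}
F_\alpha(0)=0,\qquad|F_\alpha(z)-F_\alpha(z')|\le C_0(|z|^{\alpha-1}+|z'|^{\alpha-1})|z-z'| .
\end{equation}
The relevant exponents are
\[\tau=s+\frac dq,\qquad\tau_c=\frac{2+\gamma}{\alpha-1},\qquad s_*=\frac\gamma{\alpha-1},\qquad\varepsilon=\frac{\alpha-1}2(\tau_c-\tau).\]
For a pure power, the scaling $u\mapsto\lambda^{\tau_c}u(\lambda^2t,\lambda x)$ preserves the equation. Accordingly, $L^q_s$ is subcritical, critical or supercritical when $\tau<\tau_c$, $\tau=\tau_c$ or $\tau>\tau_c$. Write
\[\D f(t)=\int_0^tS(t-t')f(t')\,dt' .\]

\begin{definition}
A \emph{solution} of \eqref{eq} on $[0,T]$ is a function $u\in C([0,T];L^q_s)$ with $u(0)=u_0$ such that
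\[u=S(t)u_0+\D(|x|^\gamma F_\alpha(u))\]
almost everywhere in $(0,T)\times\rd$, the kernel integrals being absolutely convergent almost everywhere. \emph{Unconditional uniqueness} means that any two solutions on $[0,T]$ with the same datum coincide.
\end{definition}

\begin{remark}\label{hist} The following results are known.
\begin{enumerate}
\item Let $a=\gamma=s=0$ and $q_c=d(\alpha-1)/2$.
\begin{enumerate}
\item Well-posedness for $q>q_c$ and for $q=q_c>1$ is due to Weissler \cite{W}. Uniqueness is unconditional if $q>q_c$ and $q\ge\alpha$, or if $q=q_c>\alpha$ \cite{W,BC}.
\item Uniqueness fails when $q=q_c=\alpha=\frac d{d-2}$ \cite{NS,Te,MT,Ta}, and in supercritical spaces for a range of $\alpha$ \cite{HW}. Torebek \cite{To} recently proved non-uniqueness when $q=q_c=1$, that is, $\alpha=1+\frac2d$.
\end{enumerate}
\item For $a=0$, well-posedness in $L^q_s$ was studied in \cite{CIT}. In \cite{CITT}, unconditional uniqueness is obtained under assumptions that include $q\ge\alpha$ and $\tau\le(d+\gamma)/\alpha$, and non-uniqueness in critical spaces is obtained at $\alpha=\frac{d+\gamma}{d-2}$.
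\item For general $a$, \cite[Theorem 1.2]{BHI} gives well-posedness if $q>1$, $s\ge s_*$, $\sigma<\tau<d-\sigma$, $\tau\le\tau_c$ and $s>\sigma-d/\alpha$. It gives unconditional uniqueness if moreover $\tau<\tau_c$, $q>\alpha$ and $\tau<(d-\sigma+\gamma)/\alpha$.
\end{enumerate}
\end{remark}

\subsection{Sharp ranges for the nonlinear problem}
Consider the condition
\begin{equation}\tag{W}\label{W}
\begin{gathered}
s\ge s_*,\qquad\sigma<\tau\le\tau_c,\qquad\text{and}\\
\begin{cases}
\tau<d-\sigma&\text{if }q>1,\\
\tau\le d-\sigma&\text{if }q=1,\ \tau<\tau_c,\\
\tau<d-\sigma\text{ and }s>s_*&\text{if }q=1,\ \tau=\tau_c .
\end{cases}
\end{gathered}
\end{equation}

\begin{theorem}[Well-posedness]\label{T3}
Let $1\le q<\infty$ and $s\in\R$.
\begin{enumerate}
\item Assume \eqref{W} and \eqref{F}. Every $u_0\in L^q_s$ has a neighbourhood on which \eqref{eq} is solvable up to a common time $T>0$. The solution is unique in a ball of the space $\K(T)$ of Section \ref{S4}, and the solution map into $C([0,T];L^q_s)$ is Lipschitz. If $\tau<\tau_c$, then $T$ depends on $u_0$ only through its norm. If $\tau=\tau_c$, then small data give global solutions.
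\item If \eqref{W} fails, there is $0\le u_0\in L^q_s$ for which \eqref{eq} with $F_\alpha(z)=|z|^\alpha$ has no solution on any interval $[0,T]$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (1) removes the hypothesis $s>\sigma-d/\alpha$ from \cite[Theorem 1.2]{BHI} and includes $q=1$. Part (2) shows that the remaining hypotheses for well-posedness are all necessary. It also excludes nonnegative solutions for $F_\alpha(z)=|z|^{\alpha-1}z$.
\end{remark}

\begin{theorem}[Unconditional uniqueness]\label{T4}
Assume \eqref{W}. If $d=2$, assume also that $(q,s)\ne(\alpha-1,s_*)$.
\begin{enumerate}
\item Unconditional uniqueness holds, for every $F_\alpha$ satisfying \eqref{F}, in each of the following cases:
\begin{enumerate}
\item $\tau<\tau_c$;
\item $\tau=\tau_c<\sigma_+$ and $s>s_*$;
\item $\tau=\tau_c<\sigma_+$, $s=s_*$ and $(d-2)\alpha>d$.
\end{enumerate}
\item In all other cases it fails whenever $F_\alpha(z)=z^\alpha$ for $z\ge0$. For every $T>0$ there are nonzero nonnegative solutions with $u_0=0$ and arbitrarily small norm in $C([0,T];L^q_s)$.
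\end{enumerate}
\end{theorem}

\begin{remark} Some comments on Theorem \ref{T4} follow.
\begin{itemize}
\item[--] Case (a) removes the two additional restrictions on $q$ and $\tau$ in \cite{BHI}. The critical case was not treated there.
\item[--] Take $a=\gamma=s=0$ and $d\ge3$. Then uniqueness in $C([0,T];L^{q_c})$ fails for every $\alpha\in(1+\frac2d,\frac d{d-2})$. As far as we know, only the two ends of this interval had been settled; see Remark \ref{hist}(1). Our solutions satisfy $u^\alpha\in L^1((0,T)\times\rd)$, so they also solve the equation in distributions.
\item[--] The solutions in (2) are singular at one point of space, for times in a Cantor set whose dimension is dictated by scaling. At $\alpha=\frac d{d-2}$ in the preceding example this set becomes an interval. The logarithmic factor in their size is modelled on the stationary solutions of Aviles \cite{Av}, which underlie \cite{Te,CITT}. For elliptic solutions with large singular sets see Pacard \cite{Pa}.
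\item[--] The corner $a=0$, $-2<\gamma<0$, $s=s_*$, $q=\alpha=\frac d{d-2}$ falls under (2). It should therefore be excluded from \cite[Theorem 1.3(1)]{CITT}, whose hypotheses in the arXiv version appear to allow it.
\item[--] For $d\ge3$ the classification is complete. We leave open the excluded pair in dimension two.
\end{itemize}
\end{remark}

Section \ref{S2} contains the kernel bounds and other tools. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S3}. The two parts of Theorem \ref{T3} occupy Sections \ref{S4} and \ref{S5}, and Theorem \ref{T4} is proved in Section \ref{S6}.

\section{Preliminaries}\label{S2}
\noindent\textbf{Notation.} We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on fixed parameters, and $A\sim B$ if also $B\lesssim A$. The letter $c$ denotes a positive constant that may change from line to line.

\subsection{Function spaces}
We use the following facts from \cite[Chapters 2, 4 and 5]{BS}. An r.i.\ Banach function space is translation invariant and has the Fatou property. Averaging over a family of disjoint cubes is a contraction on it. After renorming, $L^{q,r}$ is such a space, with associate $L^{q',r'}$. H\"older's inequality holds in weak Lebesgue spaces, and $(L^{p_0},L^{p_1})_{1/2,\infty}=L^{p,\infty}$ if $p_0\ne p_1$ and $\frac2p=\frac1{p_0}+\frac1{p_1}$. A direct computation shows that
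\begin{equation}\label{power}
|x|^b1_{Q_0}\in L^{q,r}\iff b+\tfrac dq>0,\quad\text{or}\quad b+\tfrac dq=0\text{ and }r=\infty .
\end{equation}

\subsection{Kernel bounds}
Let $g(t,x,y)$ be the kernel of $S(t)$. It is symmetric in $x,y$, and we use it to define $S(t)$ outside $L^2$.

\begin{theoremA}[{\cite[Theorem 6.2]{MNS}}]
Let $h_\rho(x)=(1+\rho/|x|)^\sigma$. There are $c_1,c_2>0$ such that, for $\rho>0$ and $x,y\ne0$,
\[e^{-c_1|x-y|^2/\rho^2}\lesssim\frac{\rho^d\,g(\rho^2,x,y)}{h_\rho(x)h_\rho(y)}\lesssim e^{-c_2|x-y|^2/\rho^2}.\]
\end{theoremA}

We have $(|x|+\rho)/(|y|+\rho)\le1+|x-y|/\rho$. So $g(\rho^2,x,y)$ is also bounded above and below, with different values of $c$, by multiples of
\begin{equation}\label{ker}
\rho^{-d}|x|^{-\sigma}|y|^{-\sigma}(|x|+\rho)^{2\sigma}e^{-c|x-y|^2/\rho^2}.
\end{equation}
Here $|x|+\rho$ may be replaced by $|y|+\rho$.

\begin{lemma}\label{gauss}
If $1\le p<\infty$, $b>-d/p$ and $c>0$, then
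\[\big\||y|^be^{-c|x-y|^2/\rho^2}\big\|_{L^p(dy)}\lesssim\rho^{d/p}(|x|+\rho)^b .\]
\end{lemma}
\begin{proof}
By scaling, let $\rho=1$. On $|y|<1$ the Gaussian is $\lesssim(1+|x|)^b$, and $|y|^b$ is in $L^p$. On $|y|\ge1$ use $|y|^b\lesssim(1+|x|)^b(1+|x-y|)^{|b|}$.
\end{proof}

\section{Dissipative estimates in weighted spaces}\label{S3}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Let $\rho=\sqrt t$. Put $\varphi_0=(\rho/|x|)^\sigma1_{Q_0}$ and $\varphi_k=1_{Q_k}$ for $k\ne0$. Then $h_\rho\sim\sum_k\varphi_k$ and $\I(t)=\rho^{-d}\|\varphi_0\|_{X'}\|\varphi_0\|_Y$. It suffices to consider $f\ge0$. With $a_k=\rho^{-d}\int f\varphi_k$, Theorem A gives
\begin{equation}\label{disc}
\sum_ka_k\varphi_k\lesssim S(t)f\lesssim\sum_{n\in\mathbb Z^d}e^{-c|n|^2}\sum_ka_k\varphi_{k+n}.
\end{equation}

\emph{Lower bound.} Keep only $k=0$ on the left and take the supremum over $\|f\|_X\le1$. This gives $\|S(t)\|\gtrsim\I(t)$. If $f=\sum_{k\ne0}|c_k|\varphi_k$, the left side of \eqref{disc} equals $f$. This gives $\|S(t)\|\gtrsim\Ou(t)$.

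\emph{Upper bound.} Let $M=\log_2K$. A regular weight satisfies
\[w(x)\le K\max(|x|/|y|,|y|/|x|)^Mw(y).\]
For $k\ne0$ we have $|x|\sim\rho|k|$ on $Q_k$. For $k\ne0,-n$, the ratio $|k+n|/|k|$ and its inverse are at most $1+|n|$. By translation invariance of $E_2$,
\begin{align*}
\Big\|\sum_{k\ne0,-n}a_k\varphi_{k+n}\Big\|_Y&\lesssim(1+|n|)^M\Big\|\sum_{k\ne0}a_k\varphi_k\Big\|_Y\\
&\le(1+|n|)^M\Ou(t)\Big\|\sum_{k\ne0}a_k\varphi_k\Big\|_X\lesssim(1+|n|)^M\Ou(t)\|f\|_X .
\end{align*}
The second step uses the Fatou property. The third uses that $w_1$ is comparable to a constant on each $Q_k$, $k\neq0$, and that averaging is a contraction on $E_1$.

On $Q_0\setminus\frac12Q_0$, a set of measure at least $\rho^d/2$, we have $\varphi_0\sim1$ and $|x|\sim\rho$. Cutting $Q_n$ into two halves and using rearrangement invariance, we get
\[\|\varphi_n\|_Y\lesssim(1+|n|)^M\|\varphi_0\|_Y,\qquad\|\varphi_n\|_{X'}\lesssim(1+|n|)^M\|\varphi_0\|_{X'} .\]
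So, for $k\in\{0,-n\}$,
\[\|a_k\varphi_{k+n}\|_Y\le\rho^{-d}\|f\|_X\|\varphi_k\|_{X'}\|\varphi_{k+n}\|_Y\lesssim(1+|n|)^M\I(t)\|f\|_X .\]
Summing over $n$ in \eqref{disc} gives the result.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Both $\I(t)$ and $\Ou(t)$ are homogeneous of degree $(\tau_2-\tau_1)/2$. So we only have to decide when they are finite at $t=1$. By \eqref{power}, $\I(1)<\infty$ if and only if $\tau_2\ge\sigma$ and $\tau_1\le d-\sigma$, with $r_2=\infty$, respectively $r_1=1$, in case of equality.

Enumerate $\mathbb Z^d\setminus\{0\}$ by increasing length, so that $|k_n|\sim n^{1/d}$, and put $b=(s_1-s_2)/d$. Then $\Ou(1)<\infty$ means that
\begin{equation}\label{seq}
\|(n^{-b}c_n)\|_{\ell^{q_2,r_2}}\lesssim\|c\|_{\ell^{q_1,r_1}},\quad\text{where}\quad\|c\|_{\ell^{q,r}}\sim\|(2^{j/q}c^*_{2^j})_{j\ge0}\|_{\ell^r}
\end{equation}
and $c^*$ is the nonincreasing rearrangement. Sequences with one nonzero term show that $b\ge0$ is necessary. Assume $b\geq 0$. The rearrangement of $(n^{-b}c_n)$ at the index $2n-1$ is at most $n^{-b}c_n^*$. Hence the left side of \eqref{seq} is at most a constant times
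\[\big\|(2^{j(\tau_2-\tau_1)/d}y_j)_{j\ge0}\big\|_{\ell^{r_2}},\qquad y_j=2^{j/q_1}c^*_{2^j},\]
and it is comparable to this when $c=c^*$. The right side is comparable to $\|y\|_{\ell^{r_1}}$. Thus \eqref{seq} holds if $\tau_2<\tau_1$, or if $\tau_2=\tau_1$ and $r_1\le r_2$. The sequences $c_n=n^{-1/q_1}1_{\{n\le2^J\}}$ have $y_j=1_{\{j\le J\}}$, and they show that \eqref{seq} fails otherwise.
\end{proof}

We record two consequences for later use. Put $\omega_R(x)=\min(1,|x|/R)$.

\begin{lemma}\label{two}
Let $1\le p_1\le p_2<\infty$, $k_1\ge k_2$ and $b_1,b_2\ge0$. Put $w_i=|x|^{k_i}\omega_R^{b_i}$ and $\mu_i=k_i+d/p_i$. Suppose that $\mu_2+b_2>\sigma$ and $\mu_1+b_1\le d-\sigma$, the last inequality being strict if $p_1>1$. If $0<\rho\le R$, and either $b_1\ge b_2$ or $\rho=R$, then
\[\|w_2S(\rho^2)f\|_{L^{p_2}}\lesssim\rho^{\mu_2-\mu_1}(R/\rho)^{b_1-b_2}\|w_1f\|_{L^{p_1}} .\]
\end{lemma}
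\begin{proof}
The weights are regular, uniformly in $R$. On $Q_0$ we have $w_i\sim R^{-b_i}|x|^{k_i+b_i}$, so $\I(\rho^2)$ has the stated size. Off $Q_0$ we have $w_2/w_1\lesssim\rho^{k_2-k_1}(R/\rho)^{b_1-b_2}$. Now use \eqref{leb} and Theorem \ref{T1}.
\end{proof}

\begin{lemma}\label{C0}
Let $1\le q<\infty$ and $\sigma<\tau\le d-\sigma$, with $\tau<d-\sigma$ if $q>1$. Then $S(t)$ is a bounded, strongly continuous semigroup on $L^q_s$.
\end{lemma}
\begin{proof}
Boundedness follows from Theorem \ref{T2}. Let $f\in C_c(\rd\setminus\{0\})$, so that $|f|\le C|x|^{-\sigma}e^{-|x|}$. By \eqref{ker} and Lemma \ref{gauss}, $|S(t)f|\le C'|x|^{-\sigma}e^{-|x|}\in L^q_s$ for $t\le1$. As $t\to0$ we have $S(t)f\to f$ in $L^2$, hence in $L^q_s$ by dominated convergence. Such $f$ are dense.
\end{proof}

\section{Local well-posedness and global solutions for small data}\label{S4}

We use the Kato--Weissler contraction scheme, as in \cite{W,CIT,BHI}, but with a weight that changes its exponent at $|x|=\sqrt t$. This separates the constraint at the origin from the constraint at infinity.

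\begin{lemma}\label{par}
Assume \eqref{W}. There are $p$, $k$ and $b\ge0$ such that, with $\mu=k+d/p$ and $\beta=(\tau-\mu)/2$,
\begin{gather*}
\max(q,\alpha)\le p\le\alpha q,\qquad\frac{s+\gamma}\alpha\le k\le s,\qquad0<\alpha\beta<1,\\
\sigma<\mu+b<\tau,\qquad\alpha(\mu+b)-\gamma\le d-\sigma,
\end{gather*}
and the last inequality is strict if $p>\alpha$.
\end{lemma}
\begin{proof}
Start with $p=\alpha q$ and $k=(s+\gamma)/\alpha$. Then $k\le s$ because $s\ge s_*$, and
\[\mu<\tau,\qquad\alpha\mu-\gamma=\tau,\qquad\alpha\beta=1-\varepsilon .\]
If $\tau=\tau_c$, increase $\mu$ slightly. To do so, decrease $p$ when $q>1$, and increase $k$ when $q=1$, in which case $k<s$. Then $\alpha\beta<1$, and $\alpha\mu-\gamma<d-\sigma$ still holds.

If $\mu>\sigma$, take $b=0$. Otherwise take $\mu+b$ slightly larger than $\sigma$. This is admissible because $\sigma<\tau_c$ gives $\alpha\sigma-\gamma<\sigma+2\le d-\sigma$.
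\end{proof}

Fix these parameters, and let $\K(T)$ be the Banach space with norm
\[\|u\|_{\K(T)}=\sup_{0<t\le T}t^\beta\big\||x|^k\omega_{\sqrt t}^b\,u(t)\big\|_{L^p}.\]

\begin{proposition}\label{non}
For $u_0\in L^q_s$ we have $\|S(\cdot)u_0\|_{\K(T)}\lesssim\|u_0\|_{L^q_s}$, and the left side tends to $0$ with $T$. If $u,v\in\K(T)$ and $f=|x|^\gamma|F_\alpha(u)-F_\alpha(v)|$, then
\[\|\D f\|_{\K(T)}+\sup_{0<t\le T}\|\D f(t)\|_{L^q_s}\lesssim T^\varepsilon\Lambda,\]
where $\Lambda=(\|u\|_{\K(T)}^{\alpha-1}+\|v\|_{\K(T)}^{\alpha-1})\|u-v\|_{\K(T)}$.
\end{proposition}
\begin{proof}
The first bound is Lemma \ref{two} with $\rho=R=\sqrt t$ and with the triples $(p_i,k_i,b_i)$ equal to $(q,s,0)$ and $(p,k,b)$. If $u_0\in C_c(\rd\setminus\{0\})$, the same lemma with both triples equal to $(p,k,b)$ gives $\|S(\cdot)u_0\|_{\K(T)}=O(T^\beta)$. The limit follows by density.

For $t'<t$ we have $\omega_{\sqrt t}\le\omega_{\sqrt{t'}}$. So \eqref{F} and H\"older's inequality give
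\[\big\||x|^{\alpha k-\gamma}\omega_{\sqrt t}^{\alpha b}f(t')\big\|_{L^{p/\alpha}}\lesssim t'^{-\alpha\beta}\Lambda .\]
Apply Lemma \ref{two} with $R=\sqrt t$, $\rho=\sqrt{t-t'}$, first triple $(p/\alpha,\alpha k-\gamma,\alpha b)$, and second triple $(p,k,b)$ or $(q,s,0)$. Its hypotheses hold by Lemma \ref{par}. In both cases
\[2\theta:=\mu_1+b_1-\mu_2-b_2\le(\alpha-1)(\mu+b)-\gamma<2,\]
because $\mu+b<\tau_c$. Therefore
\begin{equation}\label{beta}
\|w_2\D f(t)\|_{L^{p_2}}\lesssim\Lambda\,t^{\frac{b_1-b_2}2}\int_0^t(t-t')^{-\theta}t'^{-\alpha\beta}dt'\lesssim\Lambda\,t^{\varepsilon-\frac{\tau-\mu_2}2}.
\end{equation}
The values $\mu_2=\mu$ and $\mu_2=\tau$ give the two required bounds.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}(1)}]
By Proposition \ref{non} there is $\eta>0$ with the following property. If
\[T^\varepsilon M^{\alpha-1}\le\eta\quad\text{and}\quad\|S(\cdot)u_0\|_{\K(T)}<M/2,\]
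then $u\mapsto S(\cdot)u_0+\D(|x|^\gamma F_\alpha(u))$ maps the closed ball of radius $M$ in $\K(T)$ to itself, with Lipschitz constant $\frac12$.

If $\varepsilon>0$, take $M=C(1+\|u_0\|_{L^q_s})$ and then $T$ small. If $\varepsilon=0$, take $M^{\alpha-1}=\eta$ and then $T$ small; for small data every $T$ is allowed. The condition on $u_0$ is open. The proposition shows that the fixed point $u$ is a Lipschitz function of $u_0$, first in $\K(T)$ and then in the norm $\sup_t\|\cdot\|_{L^q_s}$.

It remains to check continuity in time. We have $\|u\|_{\K(T')}\le2\|S(\cdot)u_0\|_{\K(T')}\to0$ as $T'\to0$. Together with Proposition \ref{non} and Lemma \ref{C0}, this gives continuity at $0$. For $0<t_1<t_0$ and $t>t_1$, write
\[u(t)=S(t-t_1)u(t_1)+\int_{t_1}^tS(t-t')\big[|x|^\gamma F_\alpha(u(t'))\big]dt' .\]
The first term is continuous in $t$. By the bound on the integrand in \eqref{beta}, the second is uniformly small in $L^q_s$ when $t_1$ and $t$ are close to $t_0$. Hence $u$ is continuous at $t_0$.
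\end{proof}

\section{Blow-up and nonexistence}\label{S5}

The next result is a necessary condition of Baras--Pierre type \cite{BP}. For $a=0$ see \cite{HI,HS}, from which we take the idea of reducing to an ordinary differential inequality.

\begin{proposition}\label{nec}
Let $u_0,u\ge0$, with $u$ finite almost everywhere and $u\ge S(t)u_0+\D(|x|^\gamma u^\alpha)$ almost everywhere in $(0,T)\times\rd$. For $z\in\rd$ and $0<\rho<\sqrt T$, put $M=\int_{B(z,\rho)}|y|^{-\sigma}u_0\,dy$. Then
\begin{equation}\label{neq}
M^{\alpha-1}\int_{\rho^2}^Tt^{-\frac{d(\alpha-1)}2}(|z|+\sqrt t)^{\gamma+\sigma(\alpha-1)}dt\le C(d,a,\gamma,\alpha).
\end{equation}
\end{proposition}
\begin{proof}
Write $z=|z|\mathbf e$ with $|\mathbf e|=1$. Put $R_t=|z|+\sqrt t$ and $A_t=B(z+2\sqrt t\,\mathbf e,\sqrt t)$, so that $|x|\sim R_t$ on $A_t$. We claim that, for $\rho^2\le t'<t$ and $x\in A_t$,
\[S(t)u_0(x)\gtrsim t^{-d/2}R_t^\sigma M,\qquad S(t-t')1_{A_{t'}}(x)\gtrsim(t'/t)^{d/2}(R_t/R_{t'})^\sigma .\]
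The first bound, and the second for $t'\le t/2$, follow from \eqref{ker} because $|x-y|\lesssim\sqrt t$ on the domain of integration. If $t'>t/2$, then $\operatorname{dist}(x,A_{t'})\le3\sqrt{t-t'}$. So $A_{t'}\cap B(x,5\sqrt{t-t'})$ contains a ball of radius $\sqrt{t-t'}$, on which $g(t-t',x,\cdot)\gtrsim(t-t')^{-d/2}$. This proves the claim.

Let $m(t)=t^{d/2}R_t^{-\sigma}\operatorname{ess\,inf}_{A_t}u(t)$, and let $k(t)$ be the integrand in \eqref{neq}. By the claim,
\[\infty>m(t)\ge H(t):=cM+c\int_{\rho^2}^tk\,m^\alpha\,dt'\qquad\text{for a.e. }t\in(\rho^2,T).\]
Thus $H$ is finite and $H'\ge ckH^\alpha$. If $M>0$, integrating $H^{-\alpha}H'$ gives \eqref{neq}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}(2)}]
For $u_0\ge0$ every solution is nonnegative, so Proposition \ref{nec} applies. If \eqref{W} fails, one of the following cases occurs. In each of them the given $u_0$ belongs to $L^q_s$.

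\emph{Case $\tau\le\sigma$.} Take $u_0=1_{\{1<|x|<2\}}$. Then $u(t)\ge c(t)|x|^{-\sigma}$ near the origin, so $u(t)\notin L^q_s$.

\emph{Case $\tau>d-\sigma$, or $\tau=d-\sigma$ and $q>1$.} Take $u_0=|x|^{\sigma-d}|\log|x||^{-1}1_{\{|x|<1/2\}}$. Then $M=\infty$ for $z=0$.

\emph{Case $\tau>\tau_c$.} Take $u_0=|x|^{-b}1_{\{|x|<1\}}$ with $\tau_c<b<\tau$, and $z=0$. Integrating only over $(\rho^2,2\rho^2)$ in \eqref{neq} gives $M\lesssim\rho^{d-\sigma-\tau_c}$. But $M\gtrsim\rho^{d-\sigma-b}$, a contradiction as $\rho\to0$.

\emph{Case $s<s_*$.} Take $u_0=\sum_{j\ge1}|z_j|^{-b}1_{B(z_j,1)}$ with $|z_j|=4^j$ and $s<b<s_*$. For a fixed small $\rho$ and $z=z_j$, \eqref{neq} gives $M\le C|z_j|^{-\sigma-s_*}$. But $M\ge c|z_j|^{-\sigma-b}$, a contradiction as $j\to\infty$.

\emph{Case $q=1$, $\tau=\tau_c$, and either $\tau=d-\sigma$ or $s=s_*$.} Take $z=0$ if $\tau=d-\sigma$, and $|z|=1$ otherwise. The integrand in \eqref{neq} is then comparable to $1/t$ for $t\le1$. So $M\lesssim|\log\rho|^{-1/(\alpha-1)}$ for small $\rho$. This fails for
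\[u_0=|x|^\sigma|x-z|^{-d}\big|\log|x-z|\big|^{-1-\eta}1_{\{|x-z|<1/2\}},\qquad0<\eta<\tfrac1{\alpha-1},\]
since then $M\sim|\log\rho|^{-\eta}$.
\end{proof}

\begin{remark}
Let $0\le u_0\ne0$ and $F_\alpha(z)=z^\alpha$ for $z\geq0$. By \eqref{neq}, no nonnegative solution with datum $\lambda u_0$ is global when $\lambda$ is large. So the additional restriction on $d+\gamma$ in the blow-up result \cite[Theorem 1.3]{BHI} is not needed.
\end{remark}

\section{Uniqueness and non-uniqueness}\label{S6}

\subsection{Unconditional uniqueness}
Cases (a) and (b) are proved by duality, in the spirit of \cite{BC}, with an explicit positive test function. Case (c) follows the method of Meyer \cite{Me}, as used in \cite{Te,CITT}.

\begin{proof}[\textbf{Proof of Theorem \ref{T4}(1)}]
Let $u,v$ be solutions with the same datum. Put $w=u-v$ and
\[\tilde f=|x|^\gamma(F_\alpha(u)-F_\alpha(v)),\quad f=|\tilde f|,\quad V=C_0|x|^\gamma(|u|^{\alpha-1}+|v|^{\alpha-1}).\]
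Almost everywhere,
\begin{equation}\label{lin}
w=\D\tilde f,\qquad\D f<\infty,\qquad f\le V|w|\le V\D f .
\end{equation}
Moreover $V\in C([0,T];L^p_\theta)$, where
\[p=\frac q{\alpha-1},\qquad\theta=(\alpha-1)(s-s_*)\ge0,\qquad\theta+\frac dp=2-2\varepsilon .\]
If $w=0$ on $[0,t_0]$, then \eqref{lin} holds with $t_0$ as the initial time. So it suffices to prove that $w=0$ for small $T$. By Dini's theorem, for each $\eta>0$ there is $L$ such that
\begin{equation}\label{split}
V\le(V-L)^++L,\qquad\sup_t\|(V(t)-L)^+\|_{L^p_\theta}\le\eta .
\end{equation}

\emph{The test function.} In cases (a) and (b) we have $d/p<2$, and so $p>1$. Choose a point $(t_0,x_0)$ with $x_0\neq0$ at which $\D f$ is finite. The lower bound \eqref{ker} gives $A>0$ such that
\begin{equation}\label{fin}
\int_0^{t_0/2}\!\!\int f\,|x|^{-\sigma}e^{-A|x|^2}dx\,dt<\infty .
\end{equation}
Let $T\le t_0/2$ and $\psi_\kappa=|x|^{-\kappa}e^{-A(1+t/T)|x|^2}$. For $0\le t'<t\le T$,
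\begin{align*}
\Big(1+\frac{t'}T\Big)|y|^2-\Big(1+\frac tT\Big)|x|^2&\le4|x||x-y|+2|x-y|^2-\frac{t-t'}T|x|^2\\
&\le\frac{6T|x-y|^2}{t-t'} .
\end{align*}
For small $T$, the ratio of the exponential factors of $\psi_\kappa(t,x)$ and $\psi_\kappa(t',y)$ is therefore absorbed by half of the Gaussian in \eqref{ker}. Suppose that $\sigma\le\kappa<\sigma_++2\varepsilon$. The upper restriction says that $\sigma+\kappa+\theta<d/p'$. With $\rho=\sqrt{t-t'}$, H\"older's inequality and Lemma \ref{gauss} give, for $W\ge0$,
\begin{equation}\label{dual}
\begin{aligned}
S(t-t')[W\psi_\kappa(t)](y)&\lesssim\|W\|_{L^p_\theta}\,\rho^{-d/p}\,|y|^{\kappa-\sigma}(|y|+\rho)^{\sigma-\kappa-\theta}\,\psi_\kappa(t',y),\\
S(t-t')[\psi_\kappa(t)](y)&\lesssim\psi_\kappa(t',y).
\end{aligned}
\end{equation}
Let $\D^*\varphi(t')=\int_{t'}^TS(t-t')\varphi(t)\,dt$. By \eqref{lin} and Tonelli's theorem,
\[\iint f\psi_\kappa\le\iint f\,\D^*(V\psi_\kappa),\]
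the integrals being over $(0,T)\times\rd$. Thus $f=0$, and so $w=0$, as soon as
\begin{equation}\label{goal}
\D^*(V\psi_\kappa)\le\tfrac12\psi_\kappa\qquad\text{and}\qquad\iint f\psi_\kappa<\infty .
\end{equation}

\emph{Case (a).} Take $\kappa=\sigma$. By \eqref{dual}, $\D^*(V\psi_\sigma)\le CT^\varepsilon\psi_\sigma$. With \eqref{fin}, this gives \eqref{goal} for small $T$.

\emph{Case (b).} Since $\sigma<\tau<\sigma_+$, we can choose $\kappa$ with $\sigma<\kappa<d-2-\tau<\sigma_+$. Now $\theta+d/p=2$ and $\theta>0$, so
\[\int_0^\infty\rho^{1-d/p}(|y|+\rho)^{\sigma-\kappa-\theta}d\rho=C|y|^{\sigma-\kappa}.\]
By \eqref{split} and \eqref{dual}, $\D^*(V\psi_\kappa)\le C(\eta+LT)\psi_\kappa$. Taking first $\eta$ and then $T$ small gives the first half of \eqref{goal}. The second half follows from \eqref{fin} and the next claim, by summing over dyadic annuli.

\emph{Claim: $\int_0^T\int_{\rho<|x|<2\rho}f\le C\rho^{d-2-\tau}$ for all small $\rho$.}

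Extend $w,\tilde f,V$ by zero to $t<0$. Then
\[(\partial_t-\Delta)w=\tilde f-a|x|^{-2}w\]
in distributions on $(-\infty,T)\times(\rd\setminus\{0\})$. Indeed, $\D^*(-\partial_t+\la)\varphi=\varphi$ for test functions $\varphi$, and Fubini's theorem applies by \eqref{fin} and the second line of \eqref{dual} with $\kappa=\sigma$.

Fix $|x_1|=4\rho$ and $t_1\le T$. For $\rho\le r\le2\rho$ let $Z_r=(t_1-r^2,t_1)\times B(x_1,r)$ and $J(r)=\iint_{Z_r}f$, which is finite by \eqref{fin}. Given $r<r'$ in this range, take a standard cutoff $\chi$ that equals $1$ on $Z_{(r+r')/2}$ and vanishes near the parabolic boundary of $Z_{r'}$. Then
\[(\partial_t-\Delta)(\chi w)=\chi(\tilde f-a|x|^{-2}w)+w(\partial_t+\Delta)\chi-2\operatorname{div}(w\nabla\chi).\]
The last two terms are supported at parabolic distance $\gtrsim r'-r$ from $Z_r$. If $\Gamma$ is the fundamental solution of $\partial_t-\Delta$, it follows that on $Z_r$
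\begin{equation}\label{loc}
|w|\le\Gamma*\big[1_{Z_{r'}}(f+C\rho^{-2}|w|)\big]+C(r'-r)^{-d-2}\iint_{Z_{2\rho}}|w| .
\end{equation}
H\"older's inequality gives $\iint_{Z_{2\rho}}|w|\le C\rho^{d+2-\tau}$ and $\iint_{Z_{2\rho}}V\le C\rho^d$. For $Y\in Z_{2\rho}$ it also gives, by \eqref{split},
\[\iint_{Z_{2\rho}}\Gamma(X-Y)V(X)\,dX\lesssim\int_0^{4\rho^2}(\eta\rho^{-\theta}t^{-\frac d{2p}}+L)\,dt\lesssim\eta+L\rho^2 .\]
Multiply \eqref{loc} by $V$ and integrate over $Z_r$. For small $\eta$ and $\rho$ we get
\[J(r)\le\tfrac12J(r')+C\Big(\frac\rho{r'-r}\Big)^{d+2}\rho^{d-\tau}.\]
Iterate along $r_j=(2-\lambda^j)\rho$, where $\frac12<\lambda^{d+2}<1$. This yields $J(\rho)\le C\rho^{d-\tau}$. The region in the claim is covered by $O(\rho^{-2})$ such cylinders of radius comparable to $\rho$, and the claim follows.

\emph{Case (c).} Here $\theta=0$, $p=d/2$, $q/\alpha>1$ and $s+d\alpha/q=\tau+2<d-\sigma$. Define $q_\pm$ by $d/q_\pm=d/q\pm2\zeta$, with $\zeta>0$ small. By Theorem \ref{T2}, $S(t)$ maps $L^{q/\alpha,\infty}_s$ to $L^{q_\pm}_s$ with norm $O(t^{-1\pm\zeta})$.

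Suppose that $\sup_t\|h(t)\|_{L^{q/\alpha,\infty}_s}\le1$, and split $\D h(t)$ at $t-t'=\lambda$. One part is $O(\lambda^\zeta)$ in $L^{q_+}_s$ and the other is $O(\lambda^{-\zeta})$ in $L^{q_-}_s$. Since $\lambda>0$ is arbitrary, real interpolation gives $\|\D h(t)\|_{L^{q,\infty}_s}\lesssim1$. Apply this to a multiple of $(V-L)^+|w|$, and treat $L|w|$ by the boundedness of $S(t)$ on $L^{q,\infty}_s$. We obtain
\[\sup_t\|w(t)\|_{L^{q,\infty}_s}\le C(\eta+LT)\sup_t\|w(t)\|_{L^{q,\infty}_s}.\]
Hence $w=0$ if $\eta$ and then $T$ are small.
\end{proof}

\subsection{Solutions singular on a Cantor set of times}
We look for a solution whose size is a scale invariant profile $U$ times a slowly varying amplitude $m$. The amplitude is chosen so that the mass present at each scale is comparable to the mass that the nonlinearity produces at all smaller scales. No external source is then needed.

\begin{proof}[\textbf{Proof of Theorem \ref{T4}(2)}]
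Here $\tau=\tau_c$. Since $s\ge s_*$, we have $q\ge d(\alpha-1)/2$, with equality only if $s=s_*$. By the exclusion made for $d=2$, it follows that
\begin{equation}\label{q}
q>\alpha-1 .
\end{equation}
At least one of the following cases holds, and we choose $z$, $N$, $\nu$ accordingly.
\begin{itemize}
\item[(I)] $\tau_c\ge\sigma_+$. Put $z=0$, $N=d-2\sigma$ and $\nu=\tau_c-\sigma$.
\item[(II)] $s=s_*$ and $(d-2)\alpha\le d$. Take $|z|=10$, and put $N=d$ and $\nu=\frac2{\alpha-1}=\frac dq$.
\end{itemize}
In both cases \eqref{W} gives $\nu>0$ and $D:=N-\nu\in(0,2]$. Put $\gamma'=\gamma-(\alpha-1)\sigma$. Since $\sigma<\tau_c$, we have $\gamma'>-2$ and $\gamma'-2\sigma>-d$. For $0<\rho\le1$,
\begin{equation}\label{geo}
\rho^{-d}(|z|+\rho)^{2\sigma}\sim\rho^{-N},\qquad\rho^2(|z|+\rho)^{\gamma'}\sim\rho^{(\alpha-1)\nu}.
\end{equation}

By scaling we may take $T=3$. Let $\Omega=(0,3)\times\rd$, with points $X=(t,x)$, $Y=(t',y)$ and metric $|X-Y|=\max(|x-y|,|t-t'|^{1/2})$. Balls are now taken in this metric space, and the null set $\{x=0\}\cup\{x=z\}$ is ignored in integrals and kernel estimates. With $u=|x|^{-\sigma}v$, the equation $u=\D(|x|^\gamma u^\alpha)$ becomes
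\begin{equation}\label{veq}
v(X)=\int_\Omega P(X,Y)v(Y)^\alpha\,d\lambda(Y),
\end{equation}
where $P(X,Y)=|x|^\sigma|y|^\sigma g(t-t',x,y)1_{\{t'<t\}}$ and $d\lambda=|y|^{\gamma'-2\sigma}dy\,dt'$.

\emph{Step 1: the singular set.} Let $E\subset[1,2]$ be the self-similar Cantor set with two pieces of ratio $2^{-2/D}$; for $D=2$ it is the whole interval. Put $\Sigma=E\times\{z\}$. Its natural probability measure $\mathcal H$ satisfies
\[\mathcal H(B(Z,\rho))\sim\rho^D\qquad(Z\in\Sigma,\ 0<\rho\le10).\]
Define
\begin{gather*}
\delta(X)=\min(1,\operatorname{dist}(X,\Sigma)),\qquad U(X)=\delta(X)^{-\nu}e^{-|x-z|},\\
\Omega_k=\{X\in\Omega:2^{-k-1}<\delta(X)\le2^{-k}\}\quad(k\ge0).
\end{gather*}
For $Z=(t_Z,z)\in\Sigma$, $k\ge1$ and $\rho=2^{-k}$, let
\[G_k(Z)=\{\rho^2/2<t-t_Z<\rho^2,\ \rho/2<|x-z|<\rho\}\subset\Omega_k\cap B(Z,\rho),\]
and let $G$ be the union of all these open sets. By \eqref{geo},
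\[\rho^{-\alpha\nu}\rho^{d+2}(|z|+\rho)^{\gamma'-2\sigma}\sim\rho^D.\]
Hence, for $k\ge1$, $X\in\Omega$ and $Z\in\Sigma$,
\begin{equation}\label{vol}
\int_{\Omega_k\cap B(X,3\cdot2^{-k})}U^\alpha d\lambda\lesssim2^{-kD}\lesssim\int_{G_k(Z)}U^\alpha d\lambda .
\end{equation}
Since $\Sigma$ is covered by $O(2^{kD})$ balls of radius $2^{-k}$, we also have $\int_{\Omega_k}U^\alpha d\lambda\lesssim1$. This last bound holds for $k=0$ as well.

\emph{Step 2: kernel estimates.} We claim that
\begin{align}
&P(X,Y)\gtrsim2^{kN}\quad\text{if }X\in G_k(Z),\ Y\in B(Z,2^{-k-1}),\label{K1}\\
&P(X,Y)\lesssim|X-Y|^{-N}e^{-|x-z|}\quad\text{if }Y\notin\Omega_0,\ |X-Y|\ge\delta(X)/2,\label{K2}\\
&\int_{\Omega_0}P(X,\cdot)U^\alpha d\lambda\lesssim e^{-|x-z|},\qquad\int_{B(X,\delta(X)/2)}P(X,\cdot)U^\alpha d\lambda\lesssim U(X).\label{K3}
\end{align}
The bound \eqref{K1} follows from \eqref{ker} and \eqref{geo}, because $t-t'\sim4^{-k}$ and $|x-y|\lesssim2^{-k}$.

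For \eqref{K2}, put $l=|X-Y|$ and $\rho=\sqrt{t-t'}\le\min(l,2)$. We have $|y-z|\le\delta(Y)\le\min(3l,\frac12)$. So $\rho\le|y|+\rho\le4l$ in case (I), and $|y|+\rho\sim1$ in case (II). In both cases \eqref{ker} gives
\[P(X,Y)\lesssim l^{-N}(l/\rho)^Ce^{-cl^2/\rho^2}\lesssim l^{-N}e^{-l}.\]
Since $|x-z|\le l+\frac12$, this proves \eqref{K2}.

For $0<\rho\le2$, \eqref{ker}, Lemma \ref{gauss} and $\gamma'>-2$ give
\begin{align*}
\int_{\{t-\rho^2<t'<t\}}P(X,Y)e^{-\alpha|y-z|}d\lambda(Y)&\lesssim e^{-\alpha|x-z|}\int_0^{\rho^2}(|x|+\sqrt r)^{\gamma'}dr\\
&\lesssim\rho^2(|x|+\rho)^{\gamma'}e^{-\alpha|x-z|}.
\end{align*}
Taking $\rho=2$ gives the first bound in \eqref{K3}, and also the second when $\delta(X)=1$. When $\delta(X)<1$, take $\rho=\delta(X)$. Then $\delta\sim\rho$ on the ball and $|x|+\rho\sim|z|+\rho$, so the second bound follows from \eqref{geo}.

\emph{Step 3: the amplitude.} For $A\ge1$ let
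\[\mathcal C=\{\xi\in L^\infty(\Omega):A^{-1}1_G\le\xi\le A\}.\]
This set is convex, and it is compact and metrizable in the weak-$*$ topology. Let $L\ge A$ be large in terms of $A$. \emph{In the rest of the proof, implicit constants do not depend on $A$, $L$ or $\xi$.}

Put $\chi(r)=\min(1,(3-r)^+)$. For $\xi\in\mathcal C$, $j\ge1$ and $k\ge0$, define
\begin{gather*}
c_j(X)=2^{jD}\int_{\Omega_j}\chi(2^j|X-Y|)\,\xi(Y)U(Y)^\alpha d\lambda(Y),\\
m_k(X)=\Big(L+\sum_{1\le j<k}c_j(X)\Big)^{-\frac1{\alpha-1}},
\end{gather*}
and let $m=m_k$ on $\Omega_k$. Note that $m_0=m_1=L^{-1/(\alpha-1)}$. By \eqref{vol}, $c_j\lesssim A$, the Lipschitz constant of $c_j$ is $\lesssim A2^j$, and $c_j(X)\gtrsim1/A$ whenever $\delta(X)\le2^{-j}$. So, for large $L$,
\begin{equation}\label{slow}
\begin{gathered}
m_k(X)\le2m_k(Y)\quad\text{if }|X-Y|\le10\cdot2^{-k},\\
m_{k+1}\le m_k\le2^{\nu/2}m_{k+1},
\end{gathered}
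\end{equation}
and
\begin{equation}\label{bar}
m\le\bar m_k:=\big(L+c(k-1)^+/A\big)^{-\frac1{\alpha-1}}\quad\text{on }\Omega_k .
\end{equation}
The mean value theorem and \eqref{slow} give $m_j-m_{j+1}\sim c_jm_j^\alpha$. Also $m_j\to0$ on $\Sigma$, because $c_j\gtrsim1/A$ there. Hence
\begin{equation}\label{tel}
\sum_{j\ge k}c_j(Z)m_j(Z)^\alpha\sim m_k(Z)\qquad(Z\in\Sigma,\ k\ge1).
\end{equation}

\emph{Step 4: the mass at each scale.} Let $f=m^\alpha\xi U^\alpha$. We claim that
\begin{equation}\label{mass}
\int_{B(Z,2^{-k})}f\,d\lambda\sim2^{-kD}m_k(Z)\quad(Z\in\Sigma,\ k\ge1),\qquad\int_{\Omega\setminus\Omega_0}f\,d\lambda\lesssim m_0 .
\end{equation}
Let $1\le R\le10$, and integrate \eqref{tel} over $B(Z,R2^{-k})$ with respect to $\mathcal H$. By \eqref{slow} and Tonelli's theorem,
\[2^{-kD}m_k(Z)\sim\sum_{j\ge k}\int_{\Omega_j}f\,\Theta_j\,d\lambda,\]
where
\[\Theta_j(Y)=2^{jD}\int_{B(Z,R2^{-k})}\chi(2^j|Z'-Y|)\,d\mathcal H(Z').\]
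Every $Y\in\Omega_j$ lies within $2^{-j}$ of $\Sigma$. So on $\Omega_j$ we have $\Theta_j\lesssim1$, with $\Theta_j=0$ outside $B(Z,(R+3)2^{-k})$ and $\Theta_j\gtrsim1$ on $B(Z,(R-2)2^{-k})$ if $R>2$.

Taking $R=3$ gives the upper bound in the first part of \eqref{mass}. Taking $R=1$, with $k+2$ in place of $k$, gives the lower bound. Taking $R=10$ and $k=1$ gives the second part.

\emph{Step 5: the potential of $f$.} Let $v_\xi(X)=\int_\Omega P(X,\cdot)f\,d\lambda$. We show that
\begin{equation}\label{bounds}
mU1_G\lesssim v_\xi\lesssim mU .
\end{equation}
For $X\in G_k(Z)$, \eqref{K1}, \eqref{mass} and \eqref{slow} give
\[v_\xi(X)\gtrsim2^{k(N-D)}m_{k+1}(Z)\gtrsim m(X)U(X).\]

For the upper bound let $X\in\Omega_k$. By \eqref{slow}, $m_0e^{-|x-z|}\le m(X)U(X)$, and $m\lesssim m(X)$ on $B(X,\delta(X)/2)$. Also $\xi m^{\alpha-1}\le A/L\le1$, so that $f\le mU^\alpha$. By \eqref{K3}, the sets $\Omega_0$ and $B(X,\delta(X)/2)$ therefore contribute $\lesssim m(X)U(X)$.

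On the remaining set we use \eqref{K2}. If $k=0$, its contribution is $\lesssim m_0e^{-|x-z|}$ by \eqref{mass}. If $k\ge1$, let $Z\in\Sigma$ be nearest to $X$. Then $|X-Y|\gtrsim2^{-k}+|Y-Z|$ on this set. By \eqref{mass} and \eqref{slow}, its contribution is at most a constant times
\[\sum_{j=0}^k2^{j(N-D)}m_j(Z)\le m_k(Z)\sum_{j=0}^k2^{j\nu}2^{(k-j)\nu/2}\lesssim m(X)U(X).\]
This proves \eqref{bounds}.

\emph{Step 6: the fixed point.} The constants in \eqref{bounds} do not depend on $A$. So we can fix $A$ such that, for every large $L$,
\[\Phi(\xi)=\Big(\frac{v_\xi}{mU}\Big)^\alpha\]
maps $\mathcal C$ into itself. Let $\bar m=\bar m_k$ on $\Omega_k$. By Step 1,
\begin{equation}\label{L1}
\int_\Omega\bar m^\alpha U^\alpha d\lambda\lesssim\sum_k\bar m_k^\alpha<\infty .
\end{equation}
Together with \eqref{K2} and \eqref{K3}, this shows that $P(X,\cdot)\bar m^\alpha U^\alpha\in L^1(\lambda)$ for almost every $X$.

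Suppose that $\xi_n\to\xi$ weak-$*$ in $\mathcal C$. Then each $c_j(X)$ converges, so the corresponding amplitudes $m^{(n)}$ converge pointwise to $m$. By \eqref{bar} and dominated convergence,
\[P(X,\cdot)(m^{(n)}U)^\alpha\to P(X,\cdot)(mU)^\alpha\quad\text{in }L^1(\lambda).\]
Hence $v_{\xi_n}\to v_\xi$ almost everywhere. So $\Phi(\xi_n)\to\Phi(\xi)$ almost everywhere and boundedly, and therefore weak-$*$.

By the Schauder--Tychonoff theorem, $\Phi$ has a fixed point $\xi$. For it, $f=v_\xi^\alpha$. Thus $v=v_\xi$ solves \eqref{veq}, and $v>0$ on $G$.

\emph{Step 7: continuity in $L^q_s$.} Let $u=|x|^{-\sigma}v$. By \eqref{L1}, $|x|^\gamma u^\alpha\in L^1(0,3;L^1_{-\sigma})$. Lemma \ref{C0} applies to $L^1_{-\sigma}$, so $u\in C([0,3];L^1_{-\sigma})$ and $u(0)=0$.

Define $n=n(x)\ge0$ by $2^{-n-1}<\min(1,|x-z|)\le2^{-n}$. If $(t,x)\in\Omega_k$, then $k\le n$. For large $L$ the sequence $2^{k\nu}\bar m_k$ is increasing. So \eqref{bounds} and \eqref{bar} give, for all $t$,
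\[0\le u(t,x)\lesssim H(x):=|x|^{-\sigma}e^{-|x-z|}\,2^{n\nu}\bar m_n .\]
In case (I) we have $\sigma+\nu=s+d/q$. In case (II) we have $\nu=d/q$, and $|x|^{-\sigma}$ belongs to $L^q_s$ near the origin. In both cases
\[\|H\|_{L^q_s}^q\lesssim\sum_{n\ge0}\big(L+c(n-1)^+/A\big)^{-\frac q{\alpha-1}} .\]
By \eqref{q} this sum is finite, and it tends to $0$ as $L\to\infty$. Continuity in $L^1_{-\sigma}$ and dominated convergence now give $u\in C([0,3];L^q_s)$. Thus $u$ is a nonzero nonnegative solution with zero datum, and its norm can be made as small as we wish.
\end{proof}

\end{document}
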